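\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{ANOMALOUS FLUX SCALE AND FRACTIONAL REVIVALS OF THE $h/e$ AHARONOV-BOHM OSCILLATION IN RIGHT-ANGLED BILLIARDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the flux correlation function $C(\Delta\phi)$ of ballistic Aharonov-Bohm (AB) billiards without assuming any distribution of dwelling times or winding numbers. For a conductance measured through mode-mixing leads, we first express the semiclassical limit of $C$ exactly by classical trajectories. We then evaluate it for centrally symmetric right-angled billiards with leads of small width $W$. The oscillation is carried by harmonics of order $W^{-\lambda}$, where $\lambda$ is a Kontsevich-Zorich exponent. For every rectangular ring $\lambda=2/3$, which excludes a Gaussian winding distribution. The correlation revives at rational flux $p/q$, with a relative height that for almost every shape depends on $q$ alone; it is $1/64$ at one third of a flux quantum. For commensurate side lengths we also obtain the line shape of these peaks.
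\end{abstract}

\section{Introduction}

The conductance of a ballistic billiard with a hole oscillates with the enclosed flux, and the harmonics of this oscillation record how classical trajectories wind around the hole. Following work on the averaged $h/2e$ oscillation \cite{KN}, Kawabata \cite{K} derived the correlation function $C(\Delta\phi)$ of the $h/e$ oscillation for chaotic and for regular billiards. He used the diagonal approximation \cite{JBS}, an exponential or power-law distribution of dwelling times, and in both cases a Gaussian distribution of winding numbers.

For chaotic cavities the theory of conductance correlations goes much further. It covers many channels \cite{EF}, few channels \cite{GPW} and long Ehrenfest times \cite{BR}. These methods do not apply to the simplest non-chaotic ring, a rectangle with a rectangular hole, which is pseudo-integrable \cite{RB}. For closed flat surfaces, Zorich and Forni \cite{ZF} showed that long trajectories wind at rates given by the Lyapunov exponents of the Kontsevich-Zorich cocycle. Delecroix, Hubert and Leli\`evre \cite{DHL} obtained in this way the diffusion exponent $2/3$ of the wind-tree model; see also Ref.~\cite{DZ}. We borrow their point of view. The AB problem needs more than a growth rate, however, because $C$ depends on the whole distribution of the winding number among the trajectories that pass from one lead to the other.

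In this paper we shall first derive $C(\Delta\phi)$ without the diagonal approximation. To do so we use a conductance averaged over mode mixing in the leads; the billiard itself is fixed. We shall then determine, for right-angled billiards with narrow leads, the flux scale of $C$, its values at rational flux and its line shape. To our knowledge these results are new. The revivals at rational flux have no counterpart in either formula of Ref.~\cite{K}.

\section{Semiclassical Theory}

\subsection{The correlation function}

Let $\Omega$ be a planar billiard with one hole, bounded by finitely many smooth arcs. Two straight leads of width $W$ are attached perpendicularly to flat parts of the outer wall. All walls are hard. With the flux $\phi$ in units of $h/e$, the Hamiltonian is $H=(-i\nabla-2\pi\phi\mathbf A)^2$. Here $\mathbf A$ is smooth and curl-free, has unit circulation around the hole, and vanishes in the leads and near their openings. At energy $k^2$ each lead has $N=\lfloor kW/\pi\rfloor$ modes. We write $t$ and $t'$ for the transmission matrices at fluxes $\phi$ and $\phi+\Delta\phi$.

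Classical trajectories enter from lead 1 at position $y$ and angle $\theta$ with probability $d\rho=\cos\theta\,d\theta\,dy/2W$. Their winding number is $w=\int\mathbf A\cdot d\mathbf r$. We put
\begin{equation}
\chi(\Delta\phi)=\int_{\rm transmitted}e^{2\pi iw\Delta\phi}\,d\rho .
\end{equation}
A change of gauge changes only the phase of $\chi$. For all $\phi$ and $\Delta\phi$ we have
\begin{equation}
\lim_{K\to\infty}\frac1K\int_K^{2K}\Big|\frac1N\Tr t^\dagger t'-\chi(\Delta\phi)\Big|\,dk=0 .
\label{trace}
\end{equation}
This is the relation suggested by the trajectory sums of Ref.~\cite{JBS}. A related theorem for smooth manifolds is given in Ref.~\cite{CU}. Since our billiards have corners and trapped orbits, we give a proof.

Let $\psi_m$ and $\psi'_m$ be the flux-normalized scattering states incident in mode $m$ of lead 1. Let $B$ consist of $\Omega$ and a finite piece of each lead. The operator $(2\pi)^{-1}\int_K^{2K}\sum_m|\psi_m\rangle\langle\psi_m|\,dk$ is bounded by the spectral projector on $H\le4K^2$, and hence by $\exp(1-H/4K^2)$. The magnetic Dirichlet heat kernel is bounded by the free one, so that
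\[
\int_K^{2K}\sum_m\|\psi_m\|_{L^2(B)}^2\,dk\le{\rm const}\cdot K^2 .
\]
The integrand in eq.~(\ref{trace}) is bounded. By Markov's inequality it therefore suffices to show that it tends to zero along every sequence $k\to\infty$ on which $N^{-1}\sum_m(\|\psi_m\|^2_{L^2(B)}+\|\psi'_m\|^2_{L^2(B)})$ is bounded. After passing to a subsequence there is a complex measure $\omega$ on phase space with
\[
\int b\,d\omega=\lim\frac1N\sum_m\langle\psi_m|\Op(b)|\psi'_m\rangle ,
\]
where $\Op$ denotes quantization with Planck constant $1/k$.

Semiclassical measures of $L^2$-bounded solutions of the Dirichlet Helmholtz equation live on the unit energy shell. They are invariant along trajectory segments whose reflections are transversal and occur at smooth points \cite{GL}. This holds for every bounded sequence, so the error in the invariance relation for a given $b$ is $o(1)\|u\|^2$, uniformly in the solution $u$. By polarization and the Cauchy-Schwarz inequality the relation extends to our sum over $m$. The flux can be gauged away in any simply connected patch. Thus $\omega$ is transported along such segments with the factor $\exp(2\pi i\Delta\phi\int\mathbf A\cdot d\mathbf r)$.

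In the leads we take $b$ supported away from zero longitudinal momentum. By ellipticity, evanescent modes and modes near threshold then drop out. Summing over the incident modes shows that the incoming part of $\omega$ in lead 1 is the Liouville measure with flux $\rho$. In lead 2 it is zero.

The outgoing amplitudes in lead 2 are the columns of $t$ and $t'$. Since $tt^\dagger\le1$ and $t't'^\dagger\le1$, the Cauchy-Schwarz inequality bounds their contribution, for $b=|c|^2$, by that of a complete set of outgoing modes. Hence $|\omega|$ is bounded there by the Liouville measure. The same bound shows that the cutoffs near the walls and near zero longitudinal momentum remove an arbitrarily small current. The total outgoing flux of $\omega$ in lead 2 is therefore $\lim N^{-1}\Tr t^\dagger t'$. Finally, almost every outgoing trajectory came from one of the leads after finitely many regular reflections, by recurrence. Transporting $\omega$ along these trajectories gives the flux $\chi(\Delta\phi)$. This proves eq.~(\ref{trace}).

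We now specify the conductance. Let each lead contain a section that mixes the modes without reflection, and then fork into two branches, $+$ and $-$, of $\lfloor N/2\rfloor$ modes each. The two mixing matrices are independent and Haar distributed. Apply voltages $\pm V/2$ to the branches of lead 1, and measure half the difference of the currents in the branches of lead 2. In units of $e^2/\pi\hbar$ the conductance is
\[
g=\tfrac14(T_{++}+T_{--}-T_{+-}-T_{-+})=\tfrac14\Tr(D_2\,t\,D_1t^\dagger),
\]
where $D_j$ is the difference of the two branch projectors in lead $j$. Unitary invariance gives $\langle D\rangle=0$, so that $\langle g\rangle=0$, and
\[
\langle D_{ab}D_{cd}\rangle=c_N(\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}/N),\qquad c_N=\frac{2\lfloor N/2\rfloor}{N^2-1}.
\]
Using this for both leads, we find
\[
16\langle gg'\rangle=c_N^2\Big[|\Tr t^\dagger t'|^2-\frac{\Tr(t^\dagger t\,t'^\dagger t')+\Tr(tt^\dagger t't'^\dagger)}N+\frac{\Tr t^\dagger t\,\Tr t'^\dagger t'}{N^2}\Big].
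\]
The two fractions are $O(1)$. Equation~(\ref{trace}) then yields
\begin{equation}
C(\Delta\phi)\equiv\lim_{K\to\infty}\frac1K\int_K^{2K}\langle g(k,\phi)\,g(k,\phi+\Delta\phi)\rangle\,dk=\frac1{16}\,|\chi(\Delta\phi)|^2 .
\label{C}
\end{equation}
We write $C=\sum_nC_ne^{2\pi in\Delta\phi}$. Then $16C_n$ is the probability that two independent trajectories are both transmitted and have $w-w'=n$.

The formulas of Ref.~\cite{K} have the form (\ref{C}) with a model for $\chi$, apart from a constant and a factor $\cos2\pi\Delta\phi$. They refer to the total conductance $\Tr t^\dagger t$. For that quantity the proportionality to $|\chi|^2$ remains a diagonal approximation, which we do not claim to justify.

\subsection{Right-angled billiards}

From now on all sides of $\Omega$ are horizontal or vertical. We assume that the rotation by $\pi$ about a point in the hole preserves $\Omega$ and exchanges the leads. The centers of the openings are fixed interior points of sides. The area of $\Omega$ is 1, and the number of corners is $4\kappa$ with $\kappa\ge2$. The rectangular rings are the case $\kappa=2$.

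``Almost every billiard'' refers to Lebesgue measure on the positions of the sides and of the lead centers. We call the billiard \emph{commensurate} if its corners and lead centers lie on a square lattice. The limit $k\to\infty$ having been taken, we let
\[
s=\ln(1/W)\to\infty .
\]

\noindent\textbf{(A) Flux scale.} \emph{For every such billiard there is an exponent $\lambda>0$ such that, for all $\epsilon>0$,}
\begin{equation}
\sum_{|n|<W^{-\lambda+\epsilon}}C_n+\sum_{|n|>W^{-\lambda-\epsilon}}C_n\longrightarrow0 .
\label{A}
\end{equation}
\emph{For every rectangular ring $\lambda=2/3$. For almost every billiard with $4\kappa$ corners,}
\begin{equation}
\lambda=\frac{2}{1+(2\kappa-2)!!/(2\kappa-3)!!}=\frac23,\ \frac6{11},\ \frac{10}{21},\dots\qquad(\kappa=2,3,4,\dots).
\label{lam}
\end{equation}

\noindent\textbf{(B) Revivals.} \emph{For every such billiard the following holds as $s\to\infty$ outside a set of zero density, which is empty in the commensurate case. The variance $C(0)$ has a positive limit. There is an even integer $q_0$ such that, for all reduced fractions $p/q$ with $q$ prime to $q_0$,}
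\begin{equation}
\frac{C(p/q)}{C(0)}\longrightarrow R_q\equiv\left[\frac{\mu(q)}{J_2(q)}\right]^2,\qquad J_2(q)=q^2\prod_{r|q,\ r\ {\rm prime}}(1-r^{-2}),
\label{B}
\end{equation}
\emph{where $\mu$ is the M\"obius function. For almost every billiard eq.~(\ref{B}) holds for all odd $q$, and the limit is zero for all even $q$.}

\medskip
\noindent\textbf{(C) Line shape.} \emph{For every commensurate billiard there is a constant $\sigma>0$ with the following property. Fix $x\in\R$ and define $\Delta$ by $\ln(1/\Delta)=\lambda s+x\sigma\sqrt s$. For $p/q$ as in eq.~(\ref{B}), including $0/1$,}
\begin{equation}
\frac1{2\Delta}\int_{-\Delta}^{\Delta}\left|\frac{C(p/q+\delta)}{C(0)}-R_q\,\Phi(x)^2\right|d\delta\longrightarrow0 ,
\label{shape}
\end{equation}
\emph{where $\Phi$ is the standard normal distribution function.}

\subsection{The winding number as a homology class}

Glue two copies of $\Omega$ along their boundaries, and divide by the central symmetry. The result is a torus $X$ of unit area. It has a flat metric with $\kappa$ cone points of angle $3\pi$ and $\kappa$ of angle $\pi$, so that it belongs to the stratum $\mathcal Q(1^\kappa,-1^\kappa)$ of quadratic differentials. The two openings become one slit, which we take to be horizontal. We mark its center.

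A scattering trajectory becomes a piece of a leaf of the foliation in direction $\theta$, running from the slit to its first return. We may start on either side of the slit with equal probability, because the other side represents the billiard trajectory with angle $-\theta$. Closing the trajectory along the slit gives a class $\gamma\in H_1(X,\Z)$.

Choose $\mathbf A$ centrally symmetric. Then $\ell=2\int\mathbf A\cdot d\mathbf r$ is an integer cohomology class on $X$. It is even on closed paths of $\Omega$ and odd on paths joining opposite points. It is primitive, since it equals 1 on half of the outer wall. Thus
\begin{equation}
w=\ell(\gamma)/2,\qquad\text{and the trajectory is transmitted iff }\ell(\gamma)\text{ is odd}.
\end{equation}
A leaf does not cross itself, and our piece meets the slit only at its ends. The closed curve is therefore simple. A simple closed curve on a torus has either zero or primitive class. Hence \emph{$\gamma$ is primitive for every transmitted trajectory}. This is the origin of the revivals.

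As in the theory of small scatterers \cite{MS}, we rescale the surface. Let the rotation $r_\theta$ make the trajectory vertical, and let $a_s={\rm diag}(e^s,e^{-s})$. On $X_{s,\theta}=a_sr_\theta X$ the slit is the vector $(\cos\theta,\pm W^2\sin\theta)$. By conservation of phase volume the mean length of a trajectory in $\Omega$ is at most $\pi/W$. Consequently
\begin{equation}
\rho\{\text{the closed curve is longer than }L+1\text{ on }X_{s,\theta}\}\le\pi/L .
\label{kac}
\end{equation}

We measure homology classes by the Hodge norm. If $\tau$ is the conformal modulus of the torus $X_{s,\theta}$, this is
\[
\|(u_1,u_2)\|_s^2=|u_1+u_2\tau|^2/{\rm Im}\,\tau .
\]
It has the following standard properties. The intersection form obeys $|u\wedge v|\le\|u\|_s\|v\|_s$. The function $\ln\|u\|_s$ is 1-Lipschitz in $s$. On compact sets of the stratum, the norm of a nonzero integer class is bounded below, and it is at most a constant times the length of any representative. Finally, $\tau$ is a holomorphic function of the Beltrami parameter $e^{\pm2i\theta}\tanh s$. For integer $u\ne0$ the function $\|u\|^{-2}$ is therefore harmonic on the disk, and
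\begin{equation}
\frac1\pi\int_{-\pi/2}^{\pi/2}\|u\|_s^{-2}\,d\theta=\|u\|_0^{-2}.
\label{mean}
\end{equation}

Regard $X$, with its marked point and the class $\ell\bmod2q$, as a point in a finite cover of the stratum. Let $\M_q$ be the closure of its $SL(2,\R)$ orbit. We use three known results, which apply to quadratic differentials and to such covers by passing to covering translation surfaces.

(i) $\M_q$ is a connected immersed manifold, defined locally by real linear equations in period coordinates. There are countably many such manifolds. Each carries an ergodic invariant probability measure $\nu_q$, which is locally Lebesgue \cite{EMM}, and the cone over it is algebraic \cite{Fil}. For any arc of angles, the law of $X_{s,\theta}$ tends to $\nu_q$ as $s\to\infty$ outside a set of zero density \cite{EMM,Fo}. By a diagonal argument one such set serves for all arcs and all $q$. In the commensurate case the orbit is closed, $\nu_q$ is Haar measure, and no $s$ need be excluded \cite{EM}.

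(ii) Let $\pm\lambda$ be the Lyapunov exponents of $a_s$ on $H_1(X,\R)$ with respect to $\nu_1$. For almost every $\theta$ the orbit $X_{s,\theta}$ satisfies both the Birkhoff theorem, for continuous functions of compact support, and the Oseledets theorem \cite{CE}.

(iii) The exponent $\lambda$ is the $\nu_1$-average of the squared hyperbolic norm of the derivative of $\tau$ along the disk \cite{ZF,EKZ}. It equals $2/3$ for every orbit closure in $\mathcal Q(1^2,-1^2)$ \cite{EKZ,DHL}. For the whole stratum $\mathcal Q(1^\kappa,-1^\kappa)$ it is given by eq.~(\ref{lam}) \cite{CMS}.

\subsection{Derivation of the flux scale}

We first show that $\lambda>0$. Trajectories bouncing vertically between the lowest side of the hole and the outer wall fill a cylinder with nonzero homology class. Under $a_s$ the modulus of this cylinder diverges, so $\tau$ is not constant. Since $\nu_1$ has full support, (iii) gives $\lambda>0$.

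Next we show that almost every billiard has a dense orbit in the marked stratum; for arguments of this kind see Refs.~\cite{DZ,holes}. The marked stratum has complex dimension $2\kappa+1$. The billiards have $2\kappa+1$ real parameters, one for each pair of opposite sides and one for the leads. They depend linearly and injectively on these parameters in period coordinates. The exchange of the two copies of $\Omega$ acts on periods as an antilinear involution that fixes this family. The family therefore spans the period space over $\mathbb C$. Each proper manifold in (i) meets it in a null set, and there are countably many. Together with (iii) this gives the stated values of $\lambda$.

Now fix a typical $\theta$; the terms $o(s)$ below may depend on it. By the Birkhoff theorem, every time $s$ lies within $o(s)$ of a visit to a fixed compact set. Hence all nonzero integer classes have $\|u\|_s\ge e^{-o(s)}$. Moreover $\|\gamma\|_s\le e^{o(s)}$ whenever the closed curve has length at most $s+1$. By eq.~(\ref{kac}) this condition fails with vanishing probability.

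By the Oseledets theorem there is a real class $e_-$ with $\|e_-\|_s=e^{-\lambda s+o(s)}$, and all classes not parallel to it grow as $e^{\lambda s+o(s)}$. No nonzero integer class is parallel to $e_-$. Define the integer class $e_+$ by $\ell(u)=e_+\wedge u$, and normalize $e_+\wedge e_-=1$. Then
\begin{equation}
\gamma=c\,e_++\ell(\gamma)\,e_-,\qquad|c|=|\gamma\wedge e_-|\le e^{-\lambda s+o(s)},\qquad|\ell(\gamma)|\le e^{\lambda s+o(s)} .
\label{dec}
\end{equation}
For a transmitted trajectory $\gamma\ne0$. Taking its norm at the earlier time $(1-\eta)s$, with any fixed $0<\eta<1$, we get
\[
e^{-o(s)}\le e^{-\lambda\eta s+o(s)}+|\ell(\gamma)|\,e^{-\lambda(1-\eta)s+o(s)} .
\]
Thus $|\ell(\gamma)|\ge e^{\lambda(1-\eta)s-o(s)}$. We now integrate over $\theta$. For every $\epsilon'>0$, all transmitted trajectories outside a set of vanishing probability satisfy
\begin{equation}
\|\gamma\|_s\le e^{\epsilon's},\qquad e^{(\lambda-\epsilon')s}\le|\ell(\gamma)|\le e^{(\lambda+\epsilon')s}.
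\label{good}
\end{equation}
This shows that the second sum in eq.~(\ref{A}) vanishes.

For the first sum we must exclude that the winding numbers cluster. By eq.~(\ref{mean}) and Markov's inequality, a given integer class $u$ has $\|u\|_s\le e^{\epsilon's}$ with probability at most $(\pi/2)e^{2\epsilon's}\|u\|_0^{-2}$. Summing over all $u$ with $\ell(u)=m$, we obtain
\[
\rho\{\ell(\gamma)=m\text{ and (\ref{good}) holds}\}\le{\rm const}\sum_{j\in\Z}\frac{e^{2\epsilon's}}{m^2+j^2}\le{\rm const}\cdot e^{(3\epsilon'-\lambda)s}
\]
for every $m$ allowed by eq.~(\ref{good}). We may assume $\epsilon<\lambda$. The first sum in eq.~(\ref{A}) is then at most $o(1)+{\rm const}\cdot e^{(3\epsilon'-\epsilon)s}$. Choosing $\epsilon'<\epsilon/3$ completes the proof of (A).

\subsection{Derivation of the revivals}

For $Y\in\M_q$, draw a slit with vector $\mathbf h$ centered at the marked point. Let $f(Y,\mathbf h)$ be the average of
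\[
\mathbf 1[\ell(\gamma)\text{ odd}]\,e^{\pi i\ell(\gamma)p/q}
\]
over the vertical first-return trajectories of this slit. We put $f=0$ if the slit cannot be embedded. Only $\ell\bmod2q$ enters. The number $\chi(p/q)$ is the average of $f(X_{s,\theta},(\cos\theta,\pm W^2\sin\theta))$ with weight $\cos\theta\,d\theta/2$.

By rotation invariance, $\nu_q$-almost every $Y$ has no horizontal or vertical saddle connection. On such a surface a horizontal slit is embedded, and almost every starting point returns to its interior without meeting a cone point. This return persists, with the same class, under small changes of $Y$ and $\mathbf h$. Hence $f$ is continuous there, and (i) gives
\begin{equation}
\chi(p/q)\longrightarrow\chi_\infty(p/q)=\int\frac{\cos\theta\,d\theta}2\int f(Y,(\cos\theta,0))\,d\nu_q(Y).
\label{limit}
\end{equation}
The limiting transmission probability $P=\chi_\infty(0)$ is positive. Indeed, on the connected double cover defined by $\ell\bmod2$ the vertical foliation is minimal, so an open set of trajectories passes from one copy of the slit to the other.

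It remains to find the distribution of $\ell\bmod2q$ above a point of $\M_1$. By (i) it is uniform on an orbit of the monodromy group $\Gamma\subset SL(2,\Z)$ of $\M_1$. The modulus $\tau$ defines a nonconstant algebraic map from the cone over $\M_1$ to the modular curve. A dominant map of smooth connected varieties has an image of finite index on fundamental groups, so $\Gamma$ has finite index. It therefore contains the $q_0$-th powers of both elementary unipotent matrices, for some even $q_0$. If $q$ is prime to $q_0$, these powers generate $SL(2,\Z/q\Z)$. Thus $\ell\bmod q$ is uniformly distributed over the $J_2(q)$ primitive covectors, given the surface and $\ell\bmod2$.

Since $C$ has period 1 and $q$ is odd, we may take $p=2p'$ with $p'$ prime to $q$. Since $\gamma$ is primitive, we may choose a basis in which $\gamma=(1,0)$. By M\"obius inversion the average of the phase is
\[
\frac1{J_2(q)}\sum_{\substack{a,b\bmod q\\ \gcd(a,b,q)=1}}e^{2\pi ip'a/q}
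=\frac1{J_2(q)}\sum_{d|q}\mu(d)\frac qd\sum_{a\bmod q/d}e^{2\pi ip'ad/q}=\frac{\mu(q)}{J_2(q)},
\]
because only $d=q$ contributes. The result does not depend on the trajectory. Hence $\chi_\infty(p/q)=P\mu(q)/J_2(q)$, which proves eq.~(\ref{B}).

For almost every billiard the orbit is dense in the marked stratum. That stratum remains connected when a homology basis is chosen. To see this, fix $\tau$. The zeros and poles form a pair of linearly equivalent divisors of degree $\kappa$, and the admissible pairs are Zariski open in a $\mathbb P^{\kappa-1}\times\mathbb P^{\kappa-1}$ bundle over the torus. The scale factor and the marked point also range over connected sets.

It follows that, for every $q$, the class $\ell\bmod2q$ is uniform over all primitive covectors with the given reduction mod 2. For odd $q$ the calculation above applies. For even $q$, the map $\ell\mapsto(1+q)\ell$ permutes these covectors and multiplies the phase by $(-1)^{p\ell(\gamma)}=-1$. The limit is then zero. This completes the proof of (B).

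\subsection{Derivation of the line shape}

Let the billiard be commensurate. Let $\Lambda_s(Y)$ be the largest ratio between the Hodge norms of a class on $a_sY$ and on $Y$. Since both norms have the same area form, it is also the largest inverse ratio. Put
\[
Z_s=(\ln\Lambda_s-\lambda s)/\sqrt s .
\]
Al-Saqban and Forni \cite{AF} proved a central limit theorem, with strictly positive variance, for the logarithmic growth of typical vectors. It applies to strongly irreducible symplectic invariant subbundles that have simple Lyapunov spectrum and are orthogonal to the tautological plane. Our bundle $H_1(X,\R)$ is the even part of the homology of the orientation cover, so it is symplectic and orthogonal to that plane. It has rank two and $\lambda>0$, and it is strongly irreducible \cite{CE}. The growth of a typical vector differs from $\Lambda_s$ by a factor bounded in $s$. Hence, under $\nu_q$, $Z_s$ tends to a centered Gaussian of variance $\sigma^2>0$.

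Moreover $Y$, $Z_s(Y)$ and $a_sY$ become independent \cite{AHF}. The argument on $\M_q$ is short. For bounded $u$ we have $Z_s\circ a_u-Z_s\to0$ uniformly. Let $G$ be bounded and Lipschitz, and let $f_1,f_2$ be bounded. In $\int G(Z_s)\,f_1\,(f_2\circ a_s)\,d\nu_q$ we may thus replace $f_1\,(f_2\circ a_s)$ by its average along the flow over $0\le u\le U$. By mixing, this average tends in $L^2$ to $\nu_q(f_1)\nu_q(f_2)$ when $s\to\infty$ and then $U\to\infty$.

We need one more fact under $\nu_q$. For fixed $L$, all nonzero integer classes of norm at most $L$ on $a_sY$ have norm $\Lambda_se^{O(1)}$ on $Y$. Here and below $O(1)$ means bounded in probability. The upper bound is immediate. For the lower bound we use the invariance of $\nu_q$ to fix the end point, and run the flow backward. There are finitely many such classes. By recurrence, almost surely none lies in the contracted Oseledets line, so each grows like the operator norm up to a bounded factor.

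Both facts carry over to the surfaces $r_\theta X$ by the usual thickening \cite{EM}. Let $\theta$ be random in an arc, and let $\beta$ be random in a small neighborhood of the identity among lower triangular matrices. Then $\beta r_\theta X$ has an absolutely continuous law, to which both facts apply. Since $a_s\beta a_{-s}$ stays near the identity for $s\ge0$, removing $\beta$ changes the norms by bounded factors and moves the end point arbitrarily little. In particular $\theta$, $Z_s$ and $X_{s,\theta}$ become independent.

By (i) and eq.~(\ref{kac}), $\|\gamma\|_s=O(1)$. For transmitted trajectories this gives $\ln\|\gamma\|_0=\ln\Lambda_s+O(1)$, and eq.~(\ref{dec}) then gives $\ln|w|=\ln\Lambda_s+O(1)$. Repeating the passage to eq.~(\ref{limit}), we obtain for every real $x$
\begin{equation}
\int_{\rm transmitted}e^{2\pi iwp/q}\,\mathbf 1\big[\ln|w|\le\lambda s+x\sigma\sqrt s\,\big]\,d\rho\longrightarrow\chi_\infty(p/q)\,\Phi(x).
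\label{joint}
\end{equation}

The average of $e^{2\pi iw\delta}$ over $|\delta|\le\Delta$ is $\sin(2\pi w\Delta)/(2\pi w\Delta)$. Since $\ln|w|$ has a continuous limit law on the scale $\sqrt s$, this differs from the indicator in eq.~(\ref{joint}) by $o(1)$ in probability. So the average of $\chi(p/q+\delta)$ tends to $\chi_\infty(p/q)\Phi(x)$.

For the same reason, two independent transmitted trajectories satisfy $|w-w'|/\max(|w|,|w'|)\to1$ in probability. The average of $e^{2\pi i(w-w')\delta}$ may therefore be replaced by the product of the two indicators. So the average of $|\chi(p/q+\delta)|^2$ tends to $|\chi_\infty(p/q)|^2\Phi(x)^2$. These two limits show that $\chi(p/q+\delta)\to\chi_\infty(p/q)\Phi(x)$ in mean square, and eq.~(\ref{shape}) follows.

\subsection{Comparison with the Gaussian theory}

The dwelling length is at most of order $1/W$. A Gaussian winding distribution with variance proportional to time thus confines the harmonics to $|n|\lesssim W^{-1/2}$, whatever the dwelling time distribution. By (A) this is false for every rectangular ring. For almost every billiard with 16 or more corners the deviation has the opposite sign, since $\lambda<1/2$.

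A mixture of centered Gaussians also makes $|\chi|$ decrease monotonically on $0\le\Delta\phi\le1/2$. In our billiards, (A) implies that the mean of $C$ over any fixed interval tends to zero. By (B), peaks of relative height $1/64$ at $\Delta\phi=1/3$ and $1/576$ at $\Delta\phi=1/5,\,2/5$ nevertheless remain for almost every shape.

Finally, the algebraic tail of the harmonics at fixed $W$, proposed in Ref.~\cite{K} as a sign of regular motion, also occurs in Sinai billiards. Take the unit square with openings $y_1<y<y_2<1/2$ in both vertical walls, and a central disk of radius less than $y_2/\sqrt2$. Let a ray enter at a height $y\in(y_2-2\eta,y_2)$ with slope $1+\eta$, where $\eta>0$ is small. It circles the disk without touching it, once for every two crossings of the square. It is transmitted at the first odd crossing $j$ with $y+j\eta>1-y_2$. For a given large $j$ these rays fill ranges of order $j^{-1}$ in $y$ and $j^{-2}$ in $\eta$. Pairing them with a fixed family of transmitted rays gives $C_n\ge{\rm const}\cdot|n|^{-3}$ for large $|n|$.

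\section{Summary}

We have obtained the semiclassical limit of the $h/e$ correlation function for AB billiards with mode-mixing leads, and evaluated it for centrally symmetric right-angled billiards with narrow leads. No statistical hypothesis on the classical motion was made. The correlation decays on the flux scale $W^\lambda$, with $\lambda=2/3$ for rectangular rings. It revives at rational flux because transmitted trajectories close up to simple curves on a torus. For commensurate billiards each of these peaks is the square of a normal distribution function in the logarithm of the flux.

We have not determined the constant $\sigma$ or the limit of $C$ at individual irrational fluxes. Whether the total two-terminal conductance obeys the same formulas beyond the diagonal approximation also remains open.

\begin{thebibliography}{99}
\bibitem{KN} S. Kawabata and K. Nakamura, arXiv:cond-mat/9707087.
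\bibitem{K} S. Kawabata, arXiv:chao-dyn/9909006; arXiv:nlin/0002002.
\bibitem{JBS} R. Bl\"umel and U. Smilansky, Phys. Rev. Lett. \textbf{60}, 477 (1988); R. A. Jalabert, H. U. Baranger and A. D. Stone, Phys. Rev. Lett. \textbf{65}, 2442 (1990).
\bibitem{EF} K. B. Efetov, Phys. Rev. Lett. \textbf{74}, 2299 (1995); K. Frahm, arXiv:cond-mat/9504104.
\bibitem{GPW} P. B. Gossiaux, Z. Pluha\v r and H. A. Weidenm\"uller, Ann. Phys. \textbf{268}, 273 (1998).
\bibitem{BR} P. W. Brouwer and S. Rahav, Phys. Rev. B \textbf{75}, 201303 (2007).
\bibitem{RB} P. J. Richens and M. V. Berry, Physica D \textbf{2}, 495 (1981).
\bibitem{ZF} A. Zorich, Ergodic Theory Dynam. Systems \textbf{17}, 1477 (1997); G. Forni, Ann. of Math. \textbf{155}, 1 (2002).
\bibitem{DHL} V. Delecroix, P. Hubert and S. Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, arXiv:1107.1810.
\bibitem{DZ} V. Delecroix and A. Zorich, \emph{Cries and whispers in wind-tree forests}, arXiv:1502.06405.
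\bibitem{CU} T. J. Christiansen and A. Uribe, arXiv:2112.12007.
\bibitem{GL} P. G\'erard and \'E. Leichtnam, Duke Math. J. \textbf{71}, 559 (1993).
\bibitem{MS} J. Marklof and A. Str\"ombergsson, Ann. of Math. \textbf{172}, 1949 (2010).
\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, Ann. of Math. \textbf{182}, 673 (2015).
\bibitem{Fil} S. Filip, Ann. of Math. \textbf{183}, 681 (2016).
\bibitem{Fo} G. Forni, \emph{Limits of geodesic push-forwards of horocycle invariant measures}, Ergodic Theory Dynam. Systems \textbf{41} (2021).
\bibitem{EM} A. Eskin and C. McMullen, Duke Math. J. \textbf{71}, 181 (1993).
\bibitem{CE} J. Chaika and A. Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, arXiv:1305.1104.
\bibitem{EKZ} A. Eskin, M. Kontsevich and A. Zorich, Publ. Math. IH\'ES \textbf{120}, 207 (2014). Their regularity hypothesis always holds: A. Avila, C. Matheus and J.-C. Yoccoz, Geom. Funct. Anal. \textbf{23}, 1705 (2013).
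\bibitem{CMS} D. Chen, M. M\"oller and A. Sauvaget, arXiv:1912.02267.
\bibitem{holes} \emph{Billiards and orbit closures for rational polygons with holes and barriers}, arXiv:2612.44746.
\bibitem{AF} H. Al-Saqban and G. Forni, \emph{A central limit theorem for the Kontsevich-Zorich cocycle}, arXiv:2207.11760.
\bibitem{AHF} F. Arana-Herrera and G. Forni, \emph{From limit theorems to mixing limit theorems}, arXiv:2405.16825.
\end{thebibliography}

\end{document}
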